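# The optimal power for testing equality of high-dimensional covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We test whether $L$ Gaussian populations have the same covariance matrix, when the dimension is proportional to the sample sizes. We find the exact asymptotic power envelope of invariant tests against alternatives of arbitrary rank and arbitrary relative geometry. It is given by the log-determinant of a sum of Kronecker products. The same quantity decides when any test, invariant or not, can be uniformly consistent. We also obtain the optimal power for testing a known covariance against an arbitrary spectrum, and the sharp threshold for equality testing in the low-rank-plus-white-noise model.

## 1. Introduction

We observe independent matrices $Y_1,\dots,Y_L$, where $Y_\ell$ has $N_\ell$ independent centred Gaussian columns of dimension $M$ and covariance $R_\ell\succ0$. The data are real ($\beta=1$) or circular complex ($\beta=2$). Put
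$$N=\sum_\ell N_\ell,\quad n_\ell=\frac{N_\ell}M,\quad \pi_\ell=\frac{N_\ell}N,\quad c=\frac MN,\quad \kappa=\frac{1-c}c .$$
Throughout, $L$ is fixed, $M\to\infty$, and each $n_\ell$ has a limit in $(0,\infty)$. In limiting statements these symbols denote their limits. The hypothesis is
$$H_0:\ R_1=\dots=R_L .$$
Fix a level $\alpha\in(0,1)$. Let $\Psi(\omega)=\Phi(\omega-\Phi^{-1}(1-\alpha))$, where $\Phi$ is the standard normal distribution function and $\Psi(\infty)=1$.

### Previous results

Beisson, Vallet, Giremus and Ginolhac [2] test $H_0$ when each $R_\ell$ is a low-rank signal plus white noise. Their test is consistent when every spike is supercritical in its own sample. They compare it with a test based on spiked Fisher matrices [18] and find that neither dominates. This leaves open what the best test can do.

The strongest optimality results that we know of are the following.

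- For one sample, Onatski, Moreira and Hallin [15] found the power envelope against alternatives of fixed rank; see also [1].
- For one sample, Cai and Ma [4] found the minimax Frobenius rate. Hansen, Ploberger and Tong [8] found the envelope for an isotropic dense prior. Han, Jiang and Shen [7] raise the optimal power curve for general alternatives as an open question.
- For two samples, Johnstone and Onatski [10] found the invariant envelope when $R_1-R_2$ has rank one and $M\le\min(N_1,N_2)$.
- For testing against pure white noise, Li [11] and Du, Hu and Lepsveridze [6] found the threshold for two samples carrying one spike each. Yang, Sen and Lu [19] treat a multi-view Wigner analogue.

### New results

Let $\bar R=\sum_\ell\pi_\ell R_\ell$ and $\Delta_\ell=\bar R^{-1/2}R_\ell\bar R^{-1/2}-I$. Define
$$T=\kappa\sum_\ell\pi_\ell\,\Delta_\ell\otimes\Delta_\ell^{\top},\qquad
\omega^2=\begin{cases}-\frac\beta2\log\det(I-T),&\|T\|<1,\\ \infty,&\|T\|\ge1.\end{cases}$$
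Here $\|\cdot\|$ is the operator norm. A test is *invariant* if it is unchanged by $(Y_\ell)\mapsto(gY_\ell)$ for all invertible $g$. The *orbit* of $(R_\ell)$ is the set of tuples $(gR_\ell g^*)$. Let $\mathcal C_\delta$ be the set of tuples with $R_\ell\succeq\delta\bar R$ for all $\ell$.

**Theorem 1.** Let $L\ge2$, $\lim c<1$ and $\delta>0$.

(a) Uniformly over $\mathcal C_\delta$, the greatest power at $(R_\ell)$ of an invariant level-$\alpha$ test of $H_0$ is $\Psi(\omega)+o(1)$.

(b) For a sequence in $\mathcal C_\delta$, the maximin power over the orbit, among *all* level-$\alpha$ tests, tends to 1 if and only if $\omega\to\infty$. If the ranks of the $R_\ell-R_m$ are bounded, this maximin power is $\Psi(\omega)+o(1)$.

(c) One invariant level-$\alpha$ test, which does not depend on the alternative, is consistent along every sequence in $\mathcal C_\delta$ with $\liminf\|T\|>1$ or $\operatorname{tr}T+\operatorname{tr}T^2\to\infty$.

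If $\lim n_\ell>1$ for all $\ell$, then (a) and (b) hold without the restriction to $\mathcal C_\delta$.

Part (a) has no assumption on rank or commutativity, and every individual sample covariance may be singular.

For a tuple $A=(A_\ell)$ of Hermitian matrices, put
$$\mathcal T(A)=\sum_\ell n_\ell A_\ell\otimes A_\ell^\top,\qquad \rho(A)=\|\mathcal T(A)\|,\qquad \omega_0(A)^2=-\tfrac\beta2\log\det(I-\mathcal T(A)),$$
with $\omega_0(A)=\infty$ if $\rho(A)\ge1$. Let $\bar A$ be the tuple whose entries all equal $\sum\pi_\ell A_\ell$. Below, $U$ is orthogonal if $\beta=1$ and unitary if $\beta=2$. The next two theorems allow any $c$.

**Theorem 2.** Let $L\ge1$ and $\delta>0$. Uniformly over tuples with $I+A_\ell\succeq\delta I$, the maximin power for testing $R_1=\dots=R_L=I$ against $\{(I+UA_\ell U^*)_\ell:U\}$ is $\Psi(\omega_0(A))+o(1)$.

For one sample with population eigenvalues $1+a_i$ and $\max|a_i|<\sqrt c$, this gives $\omega_0^2=-\frac\beta2\sum_{i,j}\log(1-a_ia_j/c)$. Thus the fixed-rank formula of [15] holds at every rank.

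For the model of [2], fix $K$ and $C_0$. The null hypothesis is that all $R_\ell$ equal $\sigma^2(I+\Gamma)$, with unknown $\sigma>0$ and unknown $\Gamma\succeq0$ of rank at most $K$ and norm at most $C_0$. Fix $r\times r$ matrices $A_\ell\succeq0$ obeying the same bounds. The alternative is $R_\ell=\sigma^2(I+VA_\ell V^*)$, with unknown $\sigma$ and an unknown $M\times r$ isometry $V$.

Let $\mathcal N$ be the largest common invariant subspace of the $A_\ell$ on which they all agree. Let $A^\circ$ be the restriction of $A$ to $\mathcal N^\perp$.

**Theorem 3.** In this problem the maximin power tends to 1 if and only if $\rho(A^\circ)\ge1$. If $\rho(A^\circ)<1$ and $\operatorname{rank}\sum A_\ell\le K$, it tends to $\Psi(\omega_*)$, where $\omega_*^2=\omega_0(A^\circ)^2-\omega_0(\overline{A^\circ})^2$.

For example, take $L=2$, $N_1=N_2$ and distinct spikes $A_\ell=\gamma_\ell u_\ell u_\ell^*$ with $\|u_\ell\|=1$. The consistency theorem of [2] requires $\min\gamma_\ell^2>2c$. The exact condition is:

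- $\gamma_1^2+\gamma_2^2\ge2c$ when $u_1=u_2$;
- $\gamma^2(1+|u_1^*u_2|^2)\ge2c$ when $\gamma_1=\gamma_2=\gamma$.

We do not determine the exact maximin power of non-invariant tests in Theorem 1 when the rank is unbounded and $\omega$ stays bounded.

### Method

We match a truncated second moment with Gaussian cycle statistics. This strategy comes from small subgraph conditioning [9] and its uses in spiked models [1, 16]. Three ingredients make it work here: a sharp matrix overlap inequality (§3), a second-moment identity on the Grassmannian (§4), and a reduction from arbitrary rank to finite rank (§5).

## 2. Preliminaries

### 2.1 Haar matrices

We use four known facts about a Haar matrix $U$ of size $n$.

**(H1)** [12, 3]. A $\lambda$-Lipschitz function of $U$, for the Frobenius norm, is sub-Gaussian with variance proxy $C\lambda^2/n$. Also $\mathbb Ee^{h-\mathbb Eh}\le\mathbb Ee^{C|\nabla h|^2/n}$ for smooth real $h$. In the real case we apply these bounds on each component of $O(n)$. Polynomials of degree less than $n$ have the same mean on both components.

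**(H2)** [5]. Moments with $j$ pairs $U,U^*$ are given by the Weingarten formula, and $n^j$ times the Weingarten matrix tends to the identity. The mean of
$$\operatorname{tr}(A_1UB_1U^*\cdots A_kUB_kU^*)\tag{1}$$
is a polynomial in normalized traces of products of the $A_i$ and of products of the $B_i$, with transposes allowed if $\beta=1$. Each matrix occurs once in each monomial. The coefficients are rational in $n$ and are $O(n)$. Their order-$n$ parts give $n$ times the mixed moment of free families.

**(H3)** Second-order freeness [14, 13]. Let the $A_i,B_i$ be Hermitian, traceless and bounded, with convergent normalized moments within each family. Then the centred traces (1) converge jointly, with moments, to Gaussian variables. The covariance of one trace with the conjugate of another vanishes if their lengths differ. Otherwise it is a sum over the $k$ rotations, and for $\beta=1$ also the $k$ reflections, that match $A$'s to $A$'s. Each term is the product of the limiting normalized traces of the matched pairs.

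**(H4)** [12]. Put $\psi(Q)=-\log\det(I-QQ^*)\ge\|Q\|_F^2$. For fixed $s$ and large $n$, the $s\times s$ corner of $U$ has density
$$q_n(Q)=C_n\exp\{-\tfrac\beta2(n-2s+1-2/\beta)\psi(Q)\},\qquad\|Q\|<1,$$
where $C_n\sim \mathrm{const}\cdot n^{\beta s^2/2}$.

### 2.2 Cycle statistics

Assume $\lim c<1$. Put $Y=[Y_1,\dots,Y_L]$, $S_\ell=Y_\ell Y_\ell^*$ and $S=\sum S_\ell$. The projection $P=Y^*S^{-1}Y$ onto the row space is a maximal invariant. It is uniformly distributed under $H_0$. Let $\Lambda$ be its likelihood ratio, and let $\mathbb E_0$ denote null expectation. By invariance we may take $R_\ell=I+\Delta_\ell$.

If the spectra of the $R_\ell$ lie in a fixed compact subset of $(0,\infty)$, then
$$\|S/N\|+\|NS^{-1}\|\ \text{ is }O(1)\text{ in every }L^p,\text{ and is at most }C\text{ with probability tending to }1.\tag{2}$$
The bound on $\|Y\|$ is standard. For a unit vector $x$ we have $\Pr(|Y^*x|\le2t\sqrt N)\le(Ct)^{\beta N}$. A net argument therefore gives, for small $t$,
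$$\Pr(s_{\min}(Y)\le t\sqrt N)\le(3t^{-1-\epsilon})^{\beta M}(Ct)^{\beta N}+\Pr(\|Y\|>t^{-\epsilon}\sqrt N).$$
Choosing $(1+\epsilon)\lim c<1$ proves (2).

Let $J_\ell$ be the coordinate projection onto the columns of sample $\ell$. Choose a real orthonormal basis $\varphi_1,\dots,\varphi_{L-1}$ of the mean-zero functions in $L^2(\pi)$, convergent as $M\to\infty$. Set
$$D_a=\sum_\ell\varphi_a(\ell)J_\ell,\qquad\Theta_a=\sqrt\kappa\sum_\ell\pi_\ell\varphi_a(\ell)\Delta_\ell .$$
Then $T=\sum_a\Theta_a\otimes\Theta_a^\top$. For a word $w=a_1\cdots a_k$, write $\Theta_w=\Theta_{a_1}\cdots\Theta_{a_k}$, and likewise for other tuples. Define
$$\tau_w=\frac{\operatorname{tr}\,[D_{a_1}(P-cI)\cdots D_{a_k}(P-cI)]}{(c(1-c))^{k/2}},\qquad\mu_w=\operatorname{tr}\Theta_w .$$

We consider arrays $x=(x_w)$ that are invariant under rotation of $w$, conjugated by reversal, and real if $\beta=1$. Put
$$\langle x,y\rangle=\sum_w\frac\beta{2|w|}x_w^*y_w,\qquad\zeta(x)=\sum_w\frac\beta{2|w|}x_w^*(\tau_w-\mathbb E_0\tau_w).$$
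By (H2), $\mathbb E_0\tau_w$ converges, since its order-$N$ part is zero. By (H3), for finitely supported arrays the real variables $\zeta(x)$ converge under $H_0$ to centred Gaussians with covariance $\langle x,y\rangle$. Finally,
$$\operatorname{tr}T^k=\sum_{|w|=k}|\mu_w|^2,\qquad\omega^2=\frac\beta2\sum_{k\ge1}\frac{\operatorname{tr}T^k}k=\langle\mu,\mu\rangle,\tag{3}$$
including when $\omega=\infty$.

### 2.3 The second-moment principle

**Lemma 4.** Let $\Lambda$ be a sequence of likelihood ratios. Suppose that $0\le\tilde\Lambda\le\Lambda$, $\mathbb E_0\tilde\Lambda\to1$ and $\limsup\mathbb E_0\tilde\Lambda^2\le e^v$. Suppose that possibly randomized statistics $\zeta_j$ converge in law to $N(0,v_j)$ under the null and to $N(v_j,v_j)$ under the alternative, where $v_j\to v<\infty$.

Then $\log\Lambda-\zeta_j+v_j/2\to0$ in null probability as $M\to\infty$ and then $j\to\infty$. In particular $\log\Lambda\Rightarrow N(-v/2,v)$, and the optimal power tends to $\Psi(\sqrt v)$.

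*Proof.* Let $h=\min(e^{\zeta_j-v_j/2},b)$. Since $h$ is bounded, $\mathbb E_0\tilde\Lambda h$ differs by $o(1)$ from the mean of $h$ under the alternative. Hence
$$\limsup_{b\to\infty}\limsup_M\mathbb E_0(\tilde\Lambda-h)^2\le e^v-2e^{v_j}+e^{v_j}.$$
The right side tends to zero. The power statement follows from the Neyman–Pearson lemma and Le Cam's third lemma. ∎

### 2.4 Tame sequences

Call a sequence of Hermitian tuples $A$ *tame* if $\|A_\ell\|_F$ and $|\operatorname{tr}A_\ell|$ are bounded and $I+A_\ell\succeq\delta I$ for some $\delta>0$. Regard matrices as operators on $\ell^2$, and let $\Pi_r$ project onto the first $r$ coordinates.

A tame sequence is *convergent* if $A_\ell\to A^\infty_\ell$ in operator norm and all $\operatorname{tr}A_\ell$ and $\operatorname{tr}A_\ell A_m$ converge. These limits are its *limit data*. The $A_\ell^\infty$ are Hilbert–Schmidt. Convergence also holds in Schatten 3-norm, so $\operatorname{tr}A_w\to\operatorname{tr}A^\infty_w$ for $|w|\ge3$.

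After conjugation, every tame sequence has a convergent subsequence. Indeed, diagonalize $\sum A_\ell^2$ in decreasing order. Then $\|A_\ell\Pi_r^\perp\|\le C/\sqrt r$, and a diagonal argument applies.

Let $\Delta$ be convergent. By (3), if $\lim\|T\|<1$, then $\omega$ has a finite limit that depends continuously on the limit data. If $\lim\|T\|\ge1$, then $\lim\operatorname{tr}T^k\ge1$ for even $k\ge4$. In that case the limiting series in (3) diverges and $\omega\to\infty$. The same statements hold for $\omega_0$.

**Lemma 5.** Let $\Delta$ be convergent, with $\sum\pi_\ell\Delta_\ell=0$. There are tuples $\Delta^{(r)}$ of finite size, independent of $M$, whose data converge to the limit data of $\Delta$ as $r\to\infty$. They satisfy $\sum\pi_\ell\Delta^{(r)}_\ell=0$ for the limiting $\pi$, and the $I+\Delta^{(r)}_\ell$ are uniformly positive definite.

*Proof.* Put
$$b_{\ell m}=\lim\operatorname{tr}\Delta_\ell\Delta_m-\operatorname{tr}\Delta^\infty_\ell\Delta^\infty_m=\lim\operatorname{tr}(\Delta_\ell-\Delta_\ell^\infty)(\Delta_m-\Delta_m^\infty).$$
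This real matrix is positive semidefinite and annihilates $\pi$. So $b=\sum_{i\le L}v_iv_i^\top$ with $v_i\perp\pi$. The vector with entries $u_\ell=\lim\operatorname{tr}\Delta_\ell-\operatorname{tr}\Pi_r\Delta_\ell^\infty$ is also orthogonal to $\pi$.

Append to $\Pi_r\Delta^\infty_\ell\Pi_r$ a diagonal block containing $q$ copies of each of the numbers $u_\ell/q$ and $\pm v_{i\ell}/\sqrt{2q}$. Take $q=q(r)$ sufficiently large. ∎

## 3. Two matrix inequalities

**Lemma 6.** Let $\Omega_\ell,\Omega'_\ell\succeq0$ satisfy $\sum\Omega_\ell=\sum\Omega'_\ell=I$, and let $\|Q_\ell\|<1$. For any positive weights $n_\ell$, the matrix $Z=\sum\Omega_\ell^{1/2}Q_\ell\Omega_\ell'^{1/2}$ satisfies
$$\psi(Z)\le\theta\sum_\ell n_\ell\psi(Q_\ell),\qquad\theta=\Big\|\sum_\ell n_\ell^{-1}\Omega_\ell\otimes\Omega_\ell'^{\top}\Big\|.$$

*Proof.* Give tuples the weighted Schatten norms $(\sum n_\ell\|Q_\ell\|_p^p)^{1/p}$, and consider the linear map $(Q_\ell)\mapsto Z$.

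For $p=\infty$ its norm is at most 1, because it compresses $\bigoplus Q_\ell$ between two isometries. For $p=2$, its product with its adjoint is $X\mapsto\sum n_\ell^{-1}\Omega_\ell X\Omega'_\ell$, so its squared norm is $\theta$.

Noncommutative Riesz–Thorin interpolation [17] gives $\operatorname{tr}(ZZ^*)^k\le\theta\sum n_\ell\operatorname{tr}(Q_\ell Q_\ell^*)^k$. Divide by $k$ and sum. ∎

For positive definite matrices, write
$$\mathcal D(X\|X')=\operatorname{tr}(X'^{-1}X-I)-\log\det(X'^{-1}X)\ge0,\qquad [Q]=\begin{pmatrix}I&Q\\Q^*&I\end{pmatrix}.$$

**Lemma 7 (overlap inequality).** Let $B_\ell\succ-I$ be Hermitian $s\times s$ matrices, and let $\|Q\|<1$. Let $\mathcal R_\ell\succ0$ be $2s\times2s$ matrices with both diagonal blocks equal to $I+B_\ell$. Then
$$\sum_\ell n_\ell\big\{2\mathcal D(I+B_\ell\|I)-\mathcal D(\mathcal R_\ell\|[Q])\big\}\le\rho(B)\,\psi(Q).\tag{4}$$

*Proof.* Both sides are homogeneous in the weights $n_\ell$. It therefore suffices to bound the left side by $\psi(Q)$ when $\rho(B)<1$.

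First suppose that $\sum n_\ell B_\ell=-I$. Then $m=\sum n_\ell-1$ is positive, and the matrices $\Omega_\ell=n_\ell(I+B_\ell)/m$ sum to $I$. Moreover,
$$0\preceq\sum n_\ell^{-1}\Omega_\ell\otimes\Omega_\ell^\top=m^{-2}\big((m-1)I+\mathcal T(B)\big)\preceq m^{-1}I .$$
Write the off-diagonal block of $\mathcal R_\ell$ as $(I+B_\ell)^{1/2}Q_\ell(I+B_\ell)^{1/2}$, and put $Z=\sum\Omega_\ell^{1/2}Q_\ell\Omega_\ell^{1/2}$. Then
$$\sum n_\ell\mathcal R_\ell=m[Z],\qquad\log\det\mathcal R_\ell=2\log\det(I+B_\ell)-\psi(Q_\ell).$$
Substitution shows that $\psi(Q)$ minus the left side of (4) equals
$$\Big(\sum n_\ell\psi(Q_\ell)-m\psi(Z)\Big)+m\,\mathcal D([Z]\|[Q]).$$
This is nonnegative by Lemma 6.

In general, add an index 0 with large weight $n_0$, and set
$$B_0=-n_0^{-1}\Big(I+\sum n_\ell B_\ell\Big),\qquad\mathcal R_0=[Q]+B_0\oplus B_0.$$
The enlarged tuple satisfies the extra assumption. Both $\rho$ and the left side of (4) change by $O(1/n_0)$. Let $n_0\to\infty$. ∎

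## 4. Finite rank

**Proposition 8.** Let $\lim c<1$. Fix $r\times r$ Hermitian matrices $\Delta_\ell\succ-I$ with $\sum\pi_\ell\Delta_\ell=0$ in the limit, and let $R_\ell=(I_r+\Delta_\ell)\oplus I$.

(i) The variables $\tau_w-\mu_w$ have the same joint limit law as the $\tau_w$ have under $H_0$.

(ii) If $\|T\|<1$, then $\log\Lambda\Rightarrow N(-\omega^2/2,\omega^2)$ under $H_0$.

*Proof.* Let $X$ consist of the first $r$ rows of $Y$, and put $V=X^*(XX^*)^{-1/2}$. By the law of large numbers,
$$\Omega_\ell:=V^*J_\ell V\to\pi_\ell(I+\Delta_\ell)\quad\text{in probability}.\tag{5}$$
Given $V$, we have $P=VV^*+P'$, where $P'$ is a uniform projection of rank $M-r$ in $V^\perp$.

(i) Condition on $V$. Write $P-cI=(1-c)VV^*+H$, where $H=P'-c(I-VV^*)$, and expand $\tau_w$. There are three kinds of terms.

The term containing only $VV^*$ tends to $\mu_w$, by (5).

The term containing only $H$ is a trace of type (1) on $V^\perp$. There, $H$ and the compressed $D_a$ have traces $O(1)$, and their limiting moments are those of $P-cI$ and the $D_a$. Make these matrices exactly traceless. Up to $O(1/N)$, this changes the trace by bounded multiples of normalized traces with one letter deleted. Those tend to zero in probability by (H1) and (H2), because alternating centred products have zero free moment. By (H2) and (H3), this term has the null limit law, including its mean.

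Each remaining term is the trace of a product of bounded $r\times r$ matrices. At least one factor has entries of the form $u^*HD_aH\cdots Hv$, with bounded vectors $u,v$. Apply (H2) with $A_1=vu^*$, after centring the other matrices at a cost $O(1/N)$. The free moment vanishes and every monomial is $O(1/N)$, so the mean is $O(1/N)$. The variance is $O(1/N)$ by (H1). These terms therefore tend to zero.

(ii) Let $h$ be the density of $V$ relative to the uniform law on $r$-frames. The conditional law of $P$ given $V$ is the same under both hypotheses. So $\Lambda(P)$ is the average of $h$ over the frames in the range of $P$.

Restrict $h$ to the event that the errors in (5) are at most $M^{-1/4}$. Call the result $\tilde h$, and its average $\tilde\Lambda$. Then $\tilde\Lambda\le\Lambda$ and $\mathbb E_0\tilde\Lambda\to1$.

Draw two independent uniform frames $V,V'$ in one uniform $M$-dimensional subspace. Their joint law is rotation invariant, and $V^*V'$ has density $q_M$. Since $V^*V'$ determines the pair up to rotation,
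$$\mathbb E_0\tilde\Lambda^2=\iint\tilde h(V)\tilde h(V')\frac{q_M}{q_N}(V^*V')\,dV\,dV'.$$
By (H4),
$$\frac{q_M}{q_N}(Z)=\big(c^{\beta r^2/2}+o(1)\big)e^{\frac\beta2(N-M)\psi(Z)} .$$

The function $\tilde h$ is invariant under rotations within each sample. Hence in this integral $Z=V^*V'=\sum\Omega_\ell^{1/2}Q_\ell\Omega_\ell'^{1/2}$, where the $Q_\ell$ have densities $q_{N_\ell}$ and are independent of each other and of $\Omega,\Omega'$. Lemma 6 and (5) give
$$(N-M)\psi(Z)\le\big(1-c+c\|T\|+o(1)\big)\sum N_\ell\psi(Q_\ell).$$
The limiting coefficient is less than 1. Dominated convergence therefore applies in the variables $\sqrt{N_\ell}\,Q_\ell$.

The limit of $\sqrt N Z$ is Gaussian with covariance operator $\sum\pi_\ell(I+\Delta_\ell)\otimes(I+\Delta_\ell)^\top=I+T/\kappa$. Thus
$$\mathbb E_0\tilde\Lambda^2\to c^{\beta r^2/2}\det\big(I-(1-c)(I+T/\kappa)\big)^{-\beta/2}=\det(I-T)^{-\beta/2}=e^{\omega^2}.$$
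Apply Lemma 4 with $\zeta_j=\zeta(\mu\mathbf 1_{|w|\le j})$, using (i) and (3). ∎

## 5. Reduction to finite rank

### 5.1 Comparison of cycle statistics

Write $Y_\ell=R_\ell^{1/2}\Xi_\ell$, where $\Xi=[\Xi_1,\dots,\Xi_L]$ is standard Gaussian.

**Proposition 9.** Let $\lim c<1$, and let $\Delta,\Delta'$ be convergent sequences with the same limit data. Generate data $Y,Y'$ with covariances $I+\Delta_\ell$ and $I+\Delta'_\ell$ from the same $\Xi$. Then $\tau_w(Y)-\tau_w(Y')\to0$ in probability.

*Proof.* Put $e_\ell=(I+\Delta_\ell)^{1/2}-I$, and define $e'$ similarly. Since $\sqrt{1+x}-1=x/2-x^2/8+O(x^3)$, Schatten 3-convergence shows that $e,e'$ are convergent with the same limit data.

Fix a large $r$, and put $e^0=\Pi_re^\infty\Pi_r$ and $h=e-e^0$. The norms $\|h_\ell\|_F$ are bounded independently of $r$. For large $M$,
$$\|h_\ell\|+\|\Pi_rh_\ell\|_F\le\epsilon_r,\qquad\text{where }\epsilon_r\to0\text{ as }r\to\infty.$$

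Regard $\tau_w$ as a function $F(e)$. Up to an additive constant, it is a linear combination, with bounded coefficients, of traces of products of the $S^{-1}S_\ell$. By (2) applied to $e^0$, with probability tending to one $\|S/N\|$ and $\|NS^{-1}\|$ are bounded on the segment from $e^0$ to $e$, independently of $r$. The third derivative along the segment is then $O(\max\|h_\ell\|\max\|h_\ell\|_F^2)$. So
$$F(e)=F(e^0)+\sum\operatorname{tr}(h_\ell G)+\sum\operatorname{tr}(h_\ell Gh_mG')+O(\epsilon_r).$$
The sums are finite, and the matrices $G,G'$ are bounded and depend only on $e^0$ and $\Xi$.

The joint law of these matrices is invariant under conjugation by $I_r\oplus U$, so we may insert an independent Haar $U$. Let $\hat h=\Pi_r^\perp h\Pi_r^\perp$, and let $g,g'$ be the normalized traces of the lower blocks of $G,G'$. We have $\Pi_rh_\ell\Pi_r\to0$, and $\operatorname{tr}\hat h_\ell$ is bounded for fixed $r$. Thus (H2) for the means and (H1) for the variances give
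$$\operatorname{tr}(h_\ell G)=g\operatorname{tr}\hat h_\ell+o_P(1),\qquad
\operatorname{tr}(h_\ell Gh_mG')=gg'\operatorname{tr}\hat h_\ell\hat h_m+O(\epsilon_r)+o_P(1).$$
The deterministic traces on the right have the same limits for $e$ and $e'$. Hence $F(e)-F(e')=O(\epsilon_r)+o_P(1)$. Let $r\to\infty$. ∎

### 5.2 Comparison of likelihood ratios

Here $c$ is arbitrary. Let $\mathbb P_A$ be the law of $Y$ when $R_\ell=I+UA_\ell U^*$ for a single Haar $U$. Let $\Lambda_A=d\mathbb P_A/d\mathbb P_0$.

**Proposition 10.** Let $A,A'$ be convergent sequences with the same limit data, and suppose $\rho:=\lim\rho(A)<1$. Put $v=\lim\omega_0(A)^2$. There are $0\le\tilde\Lambda_A\le\Lambda_A$ with $\mathbb E_0\tilde\Lambda_A\to1$ and $\mathbb E_0\tilde\Lambda_A^2\to e^v$. Moreover $\|\mathbb P_A-\mathbb P_{A'}\|_{TV}\to0$.

*Proof.* We shall choose a small $\eta>0$, and then a large integer $s$. Constants $C$ depend on neither. Put
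$$B_\ell=\Pi_sA^\infty_\ell\Pi_s,\qquad E_\ell=\Pi_s^\perp(A_\ell-\Pi_MA_\ell^\infty\Pi_M)\Pi_s^\perp,\qquad\epsilon=s^{-1}+\max_\ell\|A_\ell^\infty-B_\ell\|_F .$$
Then $\lim\rho(B)\le\rho$, and $\epsilon\to0$ as $s\to\infty$. As $M\to\infty$,
$$\|E_\ell\|\to0,\qquad\|E_\ell\|_F\le C,\qquad\operatorname{tr}E_\ell=o(\sqrt M),\qquad\|A_\ell-B_\ell-E_\ell\|_F\le\epsilon .$$
The trace estimate holds because the diagonal of $A^\infty_\ell$ is square summable.

**Truncation.** Let $\mathcal L_A$ be the likelihood ratio for the unrotated covariances $I+A_\ell$. Let $\mathcal G$ be the event that, for every $\ell$,
$$|\operatorname{tr}H(S_\ell/N_\ell-I-A_\ell)|\le M^{-1/4}\tag{6}$$
for all $H$ in a fixed basis of the Hermitian $s\times s$ matrices, and for $H=(I+B_\ell+E_\ell)^{-1}-(I+A_\ell)^{-1}$. These $H$ have bounded Frobenius norms. By Chebyshev's inequality, $\mathcal G$ has probability tending to one under the unrotated alternative.

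Put $d=\sum n_\ell\mathcal D(I_s+B_\ell\|I_s)$. On $\mathcal G$,
$$\log\mathcal L_B=\tfrac{\beta M}2(d+o(1)),\qquad\log\frac{\mathcal L_A}{\mathcal L_{B+E}}=\tfrac\beta2\sum N_\ell\,\mathcal D(I+A_\ell\|I+B_\ell+E_\ell)+o(M).$$
Since $\mathcal L_{B+E}=\mathcal L_B\mathcal L_E$, it follows that
$$\mathcal L_A\le\mathcal L_E\exp\{\tfrac{\beta M}2(d+C\epsilon^2)\}\quad\text{on }\mathcal G.\tag{7}$$

Set $\tilde\Lambda_A(Y)=\mathbb E_U(\mathcal L_A\mathbf 1_{\mathcal G})(U^*Y)$, and define $E',\mathcal G',\tilde\Lambda_{A'}$ in the same way from $A'$. Then
$$\mathbb E_0\tilde\Lambda_A\tilde\Lambda_{A'}=\mathbb E\mathcal J(U),\qquad\mathcal J(U)=\mathbb E_0\big[(\mathcal L_A\mathbf 1_{\mathcal G})(Y)\,(\mathcal L_{A'}\mathbf 1_{\mathcal G'})(U^*Y)\big].$$
We shall show that $\mathbb E\mathcal J\to e^v$. Applying this also to $(A,A)$ and $(A',A')$ gives $\mathbb E_0(\tilde\Lambda_A-\tilde\Lambda_{A'})^2\to0$, and hence the proposition.

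Let $p_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. If $X,X'\succ-I$ and $\|XX'\|<1$, then
$$\frac{p_{I+X}\,p_{I+X'}}{p_I}=\det(I-XX')^{-\beta/2}p_\Sigma,\qquad\Sigma=(I+X')(I-XX')^{-1}(I+X).\tag{8}$$
Indeed $\Sigma^{-1}=(I+X)^{-1}+(I+X')^{-1}-I$. This matrix is positive definite because it stays invertible along $tX$, $0\le t\le1$.

Put $W_\ell=A_\ell UA'_\ell U^*$ and $f(U)=-\frac\beta2\sum N_\ell\log\det(I-W_\ell)$. When all $\|W_\ell\|<1$, (8) shows that $\mathcal J$ equals $e^f$ times the Gaussian probability of the two truncation events. Let $Q$ be the $s\times s$ corner of $U$.

**Step 1: the limit law of $\mathcal J$.** By (H2), $\mathbb E\|W_\ell\|_F^2=O(M^{-1})$ and $\mathbb E|\operatorname{tr}W_\ell^2|^2=O(M^{-4})$. Hence
$$f=\tfrac\beta2M\sum n_\ell\operatorname{tr}W_\ell+o_P(1).$$
The trace of each nonempty word in $A$, or in $A'$, is bounded. By (H2) and Wick's formula, the moments of the main term differ by $o(1)$ from those of
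$$\tfrac\beta2\sum n_\ell\operatorname{tr}(A_\ell GA'_\ell G^*),$$
where $G$ is a standard Gaussian matrix. This quadratic form has Laplace transform $\det(I-t\sum n_\ell A_\ell\otimes A_\ell'^\top)^{-\beta/2}$. The transform converges for $|t|\rho<1$, and its limit at $t=1$ is $e^v$. So $e^f$ converges in law to a variable of mean $e^v$.

The covariances in (8) equal $I+A_\ell+UA'_\ell U^*$ up to Frobenius error $O_P(M^{-1/2})$. For each $H$ in (6), (H1) gives $\operatorname{tr}(HUA'_\ell U^*)=O_P(M^{-1/2})$. Chebyshev's inequality now shows that the Gaussian probability of $\mathcal G$ tends to 1 in $U$-probability. The same holds for the other event by symmetry. Thus $\mathcal J-e^f\to0$ in probability. Also $Q\to0$ in probability.

**Step 2: uniform integrability on $\{\|Q\|\le\eta\}$.** On this event $\|W_\ell\|\le C(\eta+\epsilon)\le\frac12$. So $\mathcal J\le e^f$, and
$$-\log\det(I-W_\ell)\le\operatorname{tr}W_\ell+\sum_i|\lambda_i(W_\ell)|^2.$$
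Write
$$W_\ell=B_\ell UB_\ell U^*+\sum_{(F,F')}FUF'U^*,$$
where $(F,F')$ runs over $(A_\ell-B_\ell,A'_\ell)$ and $(B_\ell,A'_\ell-B_\ell)$. Each pair satisfies $\|F\|\|F'\|\le C\epsilon$. For fixed $s$, the traces and Frobenius norms of $F,F'$ are bounded.

Conjugate $W_\ell$ by $\eta\Pi_s+\Pi_s^\perp$. The first term becomes $B_\ell QB_\ell Q^*+\eta B_\ell UB_\ell U^*\Pi_s^\perp$. Schur's inequality gives
$$\sum_i|\lambda_i(W_\ell)|^2\le C\eta^2\|Q\|_F^2+C\eta^{-2}\sum_{(F,F')}\|FUF'\|_F^2 .$$
Consequently, for large $M$,
$$f\le\tfrac{\beta M}2(\rho+C\eta^2)\|Q\|_F^2+\sum_{\ell,(F,F')}\Big(\tfrac\beta2N_\ell\operatorname{tr}(FUF'U^*)+C\eta^{-2}M\|FUF'\|_F^2\Big).$$

Fix $\eta$ so that $\rho+C\eta^2<1$. By (H4), the exponential of the first term is bounded in $L^p$ for some $p>1$ independent of $s$.

The function $\|FUF'\|_F$ is $C\epsilon$-Lipschitz and has mean square $O(1/M)$. By (H1), for any prescribed $t$, $\mathbb E\exp(tM\|FUF'\|_F^2)$ is bounded once $s$ is large. The second inequality in (H1) gives
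$$\mathbb Ee^{tM\operatorname{tr}(FUF'U^*)}\le e^{t\operatorname{tr}F\operatorname{tr}F'}\,\mathbb Ee^{Ct^2M\|FUF'\|_F^2}.$$
By Hölder's inequality, for large $s$ the variables $\mathcal J\mathbf 1_{\|Q\|\le\eta}$ are bounded in $L^{p'}$ for some $p'>1$. With Step 1, this gives $\mathbb E[\mathcal J;\|Q\|\le\eta]\to e^v$.

**Step 3: the event $\{\|Q\|>\eta\}$.** Use (7), and then apply (8) to $E_\ell$ and $UE'_\ell U^*$. Let $f_E$ be the corresponding version of $f$. Uniformly in $U$,
$$f_E=\tfrac\beta2\sum N_\ell\operatorname{tr}(E_\ell UE'_\ell U^*)+o(M).$$
Each trace has mean $o(1)$ and Lipschitz constant $o(1)$. By (H1), $\|e^{f_E}\|_{L^p}\le e^{o(M)}$ for every fixed $p$.

The covariances in (8) are now $I+o(1)$ in operator norm. For a column $y$, the $2s$-vector $(\Pi_sy,\Pi_sU^*y)$ therefore has covariance $\Sigma_\ell$ lying between $(1-o(1))[Q]$ and $(1+o(1))[Q]$. The truncation events force its empirical covariance into a compact convex set $\mathcal K_\ell$. This set consists of the positive semidefinite matrices whose diagonal blocks are within $o(1)$ of $I+B_\ell$.

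The Chernoff bound for compact convex sets bounds the probability of this event by $\exp\{-\frac\beta2N_\ell\inf_{\mathcal K_\ell}\mathcal D(\cdot\|\Sigma_\ell)\}$. Whitening by $[Q]$ and using $x\le2(x-\log x)$ gives, uniformly in $\mathcal R$ and $Q$,
$$\mathcal D(\mathcal R\|\Sigma_\ell)\ge(1-o(1))\mathcal D(\mathcal R\|[Q])-o(1).$$
With $\mathcal I(Q)=\sum n_\ell\inf_{\mathcal K_\ell}\mathcal D(\cdot\|[Q])\ge0$, we obtain
$$\mathcal J\le e^{f_E}\exp\{\tfrac{\beta M}2(2d+C\epsilon^2-(1-o(1))\mathcal I(Q))\}.$$

Lemma 7 implies
$$\inf_{\|Q\|\ge\eta}\{\mathcal I(Q)+\psi(Q)\}\ge2d+(1-\rho)\eta^2-o(1).$$
To remove the $o(1)$ tolerance in the diagonal blocks, take a convergent subsequence of near-minimizers. Boundedness of $\mathcal I+\psi$ keeps their limits nonsingular, so (4) applies to them.

Now use Hölder's inequality to separate $e^{f_E}$, and integrate the other factor against the density (H4). For every $p>1$,
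$$\limsup\frac2{\beta M}\log\mathbb E[\mathcal J;\|Q\|>\eta]\le2d+C\epsilon^2-\frac{2d+(1-\rho)\eta^2}p .$$
This is negative when $s$ is large and then $p$ is close to 1. Hence $\mathbb E\mathcal J\to e^v$. ∎

### 5.3 Consequences

**Corollary 11.** Let $\lim c<1$, and let $\Delta$ be convergent with $\sum\pi_\ell\Delta_\ell=0$. Then both conclusions of Proposition 8 hold, with $\mu$, $\|T\|$ and $\omega$ replaced by their limits. If $\lim\|T\|<1$, the orbit also contains a tuple $(I+A_\ell)$ with $A$ convergent and $\lim\rho(A)<1$.

*Proof.* Take $\Delta'=\Delta^{(r(M))}$ from Lemma 5, with $r(M)\to\infty$ slowly. It has the same limit data as $\Delta$. By a diagonal argument it satisfies both conclusions of Proposition 8. Proposition 9 transfers conclusion (i) to $\Delta$.

Suppose $\lim\|T\|<1$. Put $g=\sqrt{1-c}\,\Pi_s+\Pi_s^\perp$ and $A_\ell=g(I+\Delta_\ell)g-I$. As $s\to\infty$,
$$\|A^\infty_\ell-(1-c)\Delta^\infty_\ell+c\Pi_s\|\to0 .$$
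Since $\sum\pi_\ell\Delta_\ell=0$,
$$\mathcal T\big((1-c)\Delta-c\Pi_s\big)=(1-c)T+c\,\Pi_s\otimes\Pi_s.\tag{9}$$
So $\lim\rho(A)<1$ for some fixed large $s$.

Define $A'$ from $\Delta'$ using the same $g$. Proposition 10 gives $\|\mathbb P_A-\mathbb P_{A'}\|_{TV}\to0$. Under these two mixtures, $P$ has its laws under $\Delta$ and $\Delta'$ respectively. This transfers conclusion (ii). ∎

## 6. Sequences that are not tame

**Proposition 12.** Let $\lim c<1$. On $\mathcal C_\delta$, each $\tau_w$ has bounded variance. If all $\mathbb E\tau_a$ and $\mathbb E\tau_{aa}$ are bounded along a sequence in $\mathcal C_\delta$, then $\Delta$ is tame.

*Proof.* Take $R_\ell=I+\Delta_\ell$, so that $\delta I\preceq R_\ell\preceq\pi_\ell^{-1}I$. Put $x_\ell=\operatorname{tr}S_\ell S^{-1}$ and $t_\ell=\operatorname{tr}R_\ell S^{-1}$. By (2), the gradients in $\Xi$ of $\tau_w$, $x_\ell$ and $Nt_\ell$ are bounded in $L^2$. The Gaussian Poincaré inequality bounds their variances.

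Since $\sum x_\ell=M$, boundedness of the $\mathbb E\tau_a$ gives $x_\ell=cN_\ell+O_{L^2}(1)$.

Suppose a matrix function $G$ has differential $\sum_jG'_j(dS_\ell)G''_j$ with respect to $S_\ell$. Gaussian integration by parts gives
$$\mathbb E\operatorname{tr}S_\ell G=N_\ell\mathbb E\operatorname{tr}R_\ell G+\sum_j\mathbb E\big[\operatorname{tr}(R_\ell G'_j)\operatorname{tr}(S_\ell G''_j)+\mathbf 1_{\beta=1}\operatorname{tr}(R_\ell G'_jS_\ell G_j''^\top)\big].$$
In both uses below, the last term is $O(1)$ by (2).

Taking $G=S^{-1}$ gives $\mathbb Ex_\ell=\mathbb E(N_\ell-x_\ell)t_\ell+O(1)$. Hence
$$t_\ell=\frac c{1-c}+O_{L^2}(N^{-1}).\tag{10}$$

Next take $G=S^{-1}HS^{-1}$, with $H=S_m$ or $H=N_mR_m$. Then
$$\mathbb E[(1+t_\ell)\operatorname{tr}S_\ell G]=\mathbb E[(N_\ell-x_\ell)\operatorname{tr}R_\ell G]+\mathbf 1_{H=S_\ell}\,\mathbb Et_\ell x_\ell+O(1).$$
Therefore
$$\mathbb E\operatorname{tr}S_\ell G=(1-c)^2N_\ell\,\mathbb E\operatorname{tr}R_\ell G+\mathbf 1_{H=S_\ell}\,c^2N_\ell+O(1).$$
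Applying this twice yields
$$\mathbb E\operatorname{tr}(J_\ell PJ_mP)=(1-c)^4N_\ell N_m\mathbb E\operatorname{tr}(R_\ell S^{-1}R_mS^{-1})+\mathbf 1_{\ell=m}c^2N_\ell+O(1).$$

Sum against $\varphi_a(\ell)\varphi_a(m)$, and use $\mathbb E\operatorname{tr}D_a^2P=cN+O(1)$ and $\operatorname{tr}D_a^2=N$. The terms $c^2N$ cancel, leaving
$$c(1-c)\,\mathbb E\tau_{aa}=\kappa^{-1}(1-c)^4N^2\,\mathbb E\operatorname{tr}\big[(\Theta_aS^{-1})^2\big]+O(1).$$
The trace is at least $\|\Theta_a\|_F^2/\|S\|^2$. Thus the $\|\Theta_a\|_F$, and hence the $\|\Delta_\ell\|_F$, are bounded.

Finally, subtracting the $\pi$-average in (10) gives $N\,\mathbb E\operatorname{tr}\Delta_\ell S^{-1}=O(1)$. The Frobenius bound just proved, the resolvent identity and (2) give $N\,\mathbb E\|S^{-1}-(\Xi\Xi^*)^{-1}\|_F=O(1)$. The matrix $N\,\mathbb E(\Xi\Xi^*)^{-1}$ is a scalar multiple of $I$, and the scalar is at least 1. So $\operatorname{tr}\Delta_\ell=O(1)$. ∎

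## 7. Proofs of the theorems

To prove a uniform statement, it suffices to find in every sequence a subsequence along which it holds. We pass to subsequences freely.

### Theorem 1(a)

If $\Delta$ is not tame, pass to a subsequence on which $\operatorname{tr}T+\operatorname{tr}T^2\to\infty$. Then $\omega\to\infty$. By Proposition 12, a two-sided test based on some $\tau_a$ or $\tau_{aa}$ is consistent.

Otherwise we may assume that $\Delta$ is convergent. If $\lim\|T\|<1$, Corollary 11 gives the limit law of $\log\Lambda$, and hence the power $\Psi(\omega)+o(1)$.

If $\lim\|T\|\ge1$, then $\omega\to\infty$. By Corollary 11, the test based on $\zeta(\mu\mathbf 1_{|w|\le j})$ has limiting power $\Psi(\sqrt{v_j})$, where $v_j$ is the $j$th partial sum of the limiting series (3). This power tends to 1 as $j\to\infty$. ∎

### Theorem 1(c)

Enumerate the nonzero tuples $B=(B_a)_{a<L}$ of finite Hermitian matrices with rational entries. (In the complex case, the real and imaginary parts are rational.) For the $i$th tuple and even $k\ge4$, let $x_w=\mathbf 1_{|w|=k}\operatorname{tr}B_w$.

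For $i,k\le M$, perform the equal-tailed test based on $\zeta(x)$ at level $\alpha2^{-i-1}k^{-2}$, using its exact null law. Divide a further level $\alpha/2$ among the $\tau_a$ and $\tau_{aa}$. Reject if any of these tests rejects. The total level is at most $\alpha$.

Proposition 12 handles the case $\operatorname{tr}T+\operatorname{tr}T^2\to\infty$. It remains to consider a convergent sequence with $\lim\|T\|=\lambda>1$. The limiting standardized shift of $\zeta(x)$ is
$$\Big(\frac\beta{2k}\Big)^{1/2}\frac{\operatorname{tr}(\sum_a\Theta_a^\infty\otimes B_a^\top)^k}{\big[\operatorname{tr}(\sum_aB_a\otimes B_a^\top)^k\big]^{1/2}} .$$
Choose $B$ close to $\Theta^\infty$ in operator norm. Both operators in this ratio then have norm close to $\lambda$, so the shift grows exponentially in even $k$. The limiting standardized threshold is $O(\sqrt{\log k})$. Let $M\to\infty$ and then $k\to\infty$. ∎

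### Theorem 2

Simulate an additional sample, indexed by 0, with covariance $I$ and size $n_0M$, where $n_0$ is a large integer. Form the cycle statistics of the enlarged problem. For the $\varphi_a$, orthonormalize the functions $\pi_a^{-1/2}(\mathbf 1_{\ell=a}-\pi_a)$, $1\le a\le L$. Their Gram matrix is $I+O(1/n_0)$.

If $A$ is tame, the pooled covariance differs from $I$ by a matrix whose trace and Frobenius norm are $O(1/n_0)$. Also $\kappa\pi_a=n_a+O(1/n_0)$. The enlarged tuple $\Delta$ is therefore tame, and for each word,
$$\mu_w=\mu_w^A+O(1/n_0),\qquad\mu^A_w:=(n_{a_1}\cdots n_{a_k})^{1/2}\operatorname{tr}A_w .\tag{11}$$
The error is uniform under fixed tameness bounds. Note that $\langle\mu^A,\mu^A\rangle=\omega_0(A)^2$.

Suppose $\omega_0(A)$ is bounded. Then $A$ is tame, so we may assume that it is convergent with $\lim\rho(A)<1$. Proposition 10 supplies the second moment required by Lemma 4. Corollary 11 and (11) supply the statistics $\zeta_j=\zeta(\mu\mathbf 1_{|w|\le j})$, with $n_0=n_0(j)$ large. So the optimal power against $\mathbb P_A$ is $\Psi(\omega_0(A))+o(1)$. The likelihood ratio test is rotation invariant, so this is also the maximin power.

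Suppose instead that $\omega_0(A)\to\infty$. Replace $Y$ by $\sqrt t\,Y+\sqrt{1-t}\,\Xi'$, where $\Xi'$ is independent standard noise. This replaces $A$ by $tA$ and preserves the null. For any fixed $b$ and large $M$, we can choose $t$ with $\omega_0(tA)=b$. The limiting power is therefore at least $\Psi(b)$ for every $b$. ∎

We record a consequence. Let $A$ be convergent with $\lim\rho(A)<1$, and suppose also $\lim\rho(\bar A)<1$. Apply Lemma 4 to both tuples with the same simulated samples. It shows that $\log\Lambda_A$ and $\log\Lambda_{\bar A}$ are jointly asymptotically Gaussian, with covariance $\langle\mu^A,\mu^{\bar A}\rangle=\omega_0(\bar A)^2$. By Le Cam's third lemma,
$$\text{the optimal power for }\mathbb P_{\bar A}\text{ against }\mathbb P_A\text{ is }\ \Psi\Big(\sqrt{\omega_0(A)^2-\omega_0(\bar A)^2}\Big)+o(1).\tag{12}$$

### Theorem 1(b), and removal of $\delta$

Invariant tests have constant power on orbits, so (a) gives both lower bounds.

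If $\omega$ is bounded along a subsequence, Corollary 11 places in the orbit a tuple $(I+A_\ell)$ with bounded $\omega_0(A)$. Theorem 2 then bounds the maximin power away from 1.

If in addition the ranks are bounded, we may assume that all $\Delta_\ell$ are supported on the first $s$ coordinates. Take $A=(1-c)\Delta-c\Pi_s$, so that $\bar A=-c\Pi_s$. Then $\mathbb P_A$ is a mixture over the orbit, and $\mathbb P_{\bar A}$ is a mixture of null laws. By (9), $\omega_0(A)^2-\omega_0(\bar A)^2=\omega^2$. So (12) gives the matching upper bound.

Now suppose $\lim n_\ell>1$ for all $\ell$. Outside $\mathcal C_\delta$, there are an index $\ell$ and a unit vector $x$ with $x^*\Delta_\ell x<\delta-1$. Since $\sum\pi_m\Delta_m=0$,
$$\|T\|\ge\kappa\sum_m\pi_m(x^*\Delta_mx)^2\ge\frac{\kappa\pi_\ell}{1-\pi_\ell}(1-\delta)^2 .$$
For small $\delta$ this exceeds 1, so $\omega=\infty$.

For such a tuple, $\lambda_{\min}(S^{-1}S_\ell)\le\delta+o_P(1)$. Under $H_0$ this eigenvalue exceeds a positive constant with probability tending to one, by (2) applied to sample $\ell$ and to the pooled sample. For small fixed $\delta$, an invariant test is therefore uniformly consistent outside $\mathcal C_\delta$. ∎

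### Theorem 3

If $\mathcal N$ is the whole space, the alternative is contained in the null and the claim is trivial. Assume otherwise. Write $n=\sum n_\ell$ and $H=\sum\pi_\ell A^\circ_\ell$. We first show that
$$\rho(\overline{A^\circ})=n\|H\|^2<\rho(A^\circ).\tag{13}$$
Let $X$ project onto the top eigenspace of $H$, and put $C_\ell=A_\ell^\circ-H$. Acting on matrices,
$$\mathcal T(A^\circ)X=n\|H\|^2X+\sum n_\ell C_\ell XC_\ell .$$
The Rayleigh quotient at $X$ is at least $n\|H\|^2$. If (13) failed, $X$ would be an eigenvector with this eigenvalue, which forces $C_\ell X=0$ for all $\ell$. The range of $X$ could then be added to $\mathcal N$, contradicting maximality.

*Upper bounds.* Take $\sigma=1$ and place $\mathcal N$ on fixed coordinates. On the remaining coordinates, compare $\mathbb P_{A^\circ}$ with $\mathbb P_0$. The fixed coordinates are independent of the rest and have the same law in both cases, and the second law belongs to the null. If $\rho(A^\circ)<1$, Theorem 2 bounds the power away from 1.

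If also $\operatorname{rank}\sum A_\ell\le K$, we may use the null mixture $\mathbb P_{\overline{A^\circ}}$ instead. Then (12) gives the bound $\Psi(\omega_*)$.

*Lower bounds.* First let $\sigma=1$ be known. For $w=a_1\cdots a_k$, put $n_w=\prod_i n_{a_i}$ and
$$\nu_w=n_w^{1/2}\big(\operatorname{tr}A^\circ_w-\operatorname{tr}H^k\big).$$
Direct summation gives
$$\sum_{|w|=k}n_w^{1/2}\nu_w=0,\qquad\sum_{|w|=k}|\nu_w|^2=\operatorname{tr}\mathcal T(A^\circ)^k-n^k(\operatorname{tr}H^k)^2.\tag{14}$$
Let $x=\nu\mathbf 1_{|w|\le j}$ and $v_j=\langle x,x\rangle$. Compute $\zeta(x)$ using a simulated sample, and let $M\to\infty$ and then $n_0\to\infty$.

By Corollary 11, (11) and the first identity in (14), the limit law is $N(0,v_j)$ uniformly over the null. Under the alternative it is $N(v_j,v_j)$. So power $\Psi(\sqrt{v_j})$ is asymptotically attainable. An asymptotically vanishing excess in size can be removed by randomization.

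If $\rho(A^\circ)<1$, then $v_j\to\omega_*^2$. If $\rho(A^\circ)\ge1$, then (13) and (14) give $\sum_{|w|=k}|\nu_w|^2\ge\frac12$ for all large even $k$. Hence $v_j\to\infty$.

If $\sigma$ is unknown, set aside a fraction $\epsilon$ of each sample. The mean squared modulus of its entries satisfies $\hat\sigma^2/\sigma^2=1+O_P(1/M)$, uniformly under both hypotheses. Divide the remaining data by $\hat\sigma$.

Conditionally on $\hat\sigma$, the covariances are those of the case $\sigma=1$ multiplied by $1+t/M$, where $t$ is tight. For bounded $t$ the sequence is still tame. The only change in its limit data is that every $\operatorname{tr}A_\ell$ increases by $t$, and the first identity in (14) removes this change. The preceding argument therefore applies with $n_\ell$ replaced by $(1-\epsilon)n_\ell$. Let $\epsilon\to0$ and then $j\to\infty$. ∎
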